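\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definiz}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\So}{\mathcal{SR}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{The law of exponents for slice-regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all entire slice-regular solutions of the equation $\exp_*(f)*\exp_*(g)=\exp_*(h)$. Besides commuting functions, there are only three explicit families. In particular, if the vector parts of $f$ and $g$ have non-constant symmetrizations, then $\exp_*(f)*\exp_*(g)$ is a $*$-exponential only when $f$ and $g$ commute. We also solve the existence problem for the $*$-logarithm on every circular domain, and we prove that any finite product of $*$-exponentials is a product of two. Thus every never-vanishing entire function is a product of two $*$-exponentials. Examples show that the hypotheses are needed.
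\end{abstract}
\maketitle

\section{Introduction}

The zero-free entire functions of a complex variable are exactly the exponentials, and they are multiplied by adding exponents. Both facts fail for the $*$-exponential of quaternionic slice-regular functions. This raises three questions. Which functions are $*$-exponentials? Which are products of $*$-exponentials? When is the product of two $*$-exponentials again a $*$-exponential? We answer the first two on all circular domains. For the third, which is our main concern, we prove a rigidity theorem of Picard type for entire functions.

We first fix the notation, following \cite{GP,AdF1}. Let $\HH$ be the algebra of quaternions, with basis $1,i,j,k$, and let $\imath$ be the imaginary unit of $\C$. An element of $\HH_\C=\HH\otimes_\R\C$ is written $X=X_0+X_v$, with $X_0\in\C$ and $X_v\in\C i+\C j+\C k$. It is \emph{pure} if $X_0=0$. We put $X^c=X_0-X_v$ and $X^s=XX^c$. There is an isomorphism $\HH_\C\simeq M_2(\C)$, under which $2X_0$ is the trace and $X^s$ the determinant. For pure $X,Y$ we have
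\begin{equation}\label{pure}
XY=-\langle X,Y\rangle+X\wedge Y,\qquad (X\wedge Y)^s=X^sY^s-\langle X,Y\rangle^2,
\end{equation}
where the scalar and vector products are extended $\C$-bilinearly.

Throughout, $\Omega=\{x+yI : x+\imath y\in D,\ I\in\HH,\ I^2=-1\}$ is a circular domain, with $D\subset\C$ open and invariant under conjugation. If $\Omega$ has real points, then $D$ is connected. Otherwise $D$ consists of a domain $D^+$ in the upper half-plane and its reflection. For a map $F$ on $D$ set $F^\sharp(z)=\overline{F(\bar z)}$, where the bar acts on the factor $\C$.

\begin{definiz}
A holomorphic map $F=F'+\imath F'':D\to\HH_\C$ with $F^\sharp=F$ is a \emph{stem function}. It induces the \emph{slice-regular function} $f(x+yI)=F'(x+\imath y)+IF''(x+\imath y)$. Such functions form an algebra $\So(\Omega)$, whose \emph{$*$-product} is induced by the pointwise product of stem functions. The functions $f_0$, $f_v$, $f^s$ and $\exp_*(f)$ are induced by $F_0$, $F_v$, $F^s$ and $e^F$.
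\end{definiz}

Functions with $f_v\equiv0$ are \emph{slice-preserving}; they form the center $\So_\R(\Omega)$. Elements of $\So(\HH)$ are called \emph{entire}. A function $f$ is never-vanishing if and only if $f^s$ is, and then it has a $*$-inverse $f^{-*}$. If $\Omega$ has real points, then $f^s=|f|^2$ on $\Omega\cap\R$, so $f^s\equiv0$ forces $f\equiv0$. We call $U\in\So(\Omega)$ an \emph{imaginary unit} if $U_0\equiv0$ and $U^s\equiv1$.

The $*$-exponential was introduced in \cite{CSS} and studied by Altavilla and de Fabritiis in \cite{AdF1}. Let $\mu,\nu$ be the entire functions with $\mu(t^2)=\cos t$ and $\nu(t^2)=\sin t/t$. By \cite[Section 4]{AdF1},
\begin{equation}\label{munu}
\exp_*(f)=e^{f_0}\bigl(\mu(f_v^s)+\nu(f_v^s)f_v\bigr),\qquad (\exp_*(f))^s=e^{2f_0}.
\end{equation}
Hence $\exp_*(f)$ is slice-preserving exactly when $f_v\equiv0$ or $f_v^s\equiv n^2\pi^2$ with $n\in\Z\setminus\{0\}$.

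The main theorem of \cite{AdF1} solves the equation
\begin{equation}\label{law}
\exp_*(f)*\exp_*(g)=\exp_*(h)
\end{equation}
in the special case $h=f+g$, on domains with real points. For general $h$, Altavilla and Mongodi \cite{AM} gave sufficient conditions for solvability. For small $f$ and $g$ the Baker--Campbell--Hausdorff series always gives a solution $h$. We show that for entire functions the opposite happens.

\begin{main}
Let $f,g,h\in\So(\HH)$ satisfy \eqref{law}. Then $h_0=f_0+g_0$, and at least one of the following holds:
\begin{enumerate}[(i)]
\item $f$, $g$, $h$ commute with each other;
\item one of $\exp_*(f)$, $\exp_*(g)$, $\exp_*(h)$ is slice-preserving;
\item there is a never-vanishing $\chi\in\So(\HH)$ such that $\chi^{-*}*f_v*\chi$, $\chi^{-*}*g_v*\chi$ and $\chi^{-*}*h_v*\chi$ are constant;
\item two of $f_v,g_v,h_v$ are odd multiples of $\pi/2$ times imaginary units, and both anticommute with the third.
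\end{enumerate}
\end{main}

No growth condition is imposed. The solutions in each case are listed in Remark~\ref{list}, so the theorem is a complete classification. The paper is organized as follows.

Section 2 deals with $*$-logarithms. Their existence was studied in \cite{AdF2,GPV,AM}, under restrictions on the domain and on the zeroes of the vector part. It is shown in \cite{AdF2} that the non-real isolated zeroes of $f_v$ are the obstruction on domains with simply connected slices. An existence theorem is proved there for finitely many such zeroes, on three model domains and under a convexity assumption, and the general case is left open. Theorem~\ref{log} and Corollary~\ref{winding} give a necessary and sufficient condition with no restriction on the domain or on the zeroes.

In Section 3 we prove that $f$ is a product of two $*$-exponentials if and only if $f^s$ has a slice-preserving logarithm. On domains without real points this is a theorem of Kutzschebauch and Studer \cite{KS} on $2\times2$ holomorphic matrices, and the idea of using two factors of trace zero is theirs. The new case is that of domains with real points, where the factors must be stem functions.

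Section 4 is the analytic core. Its main tool is a bound for the number of common $1$-points of two exponentials on a ramified covering of $\C$. On $\C$ itself this bound follows from the work of Noguchi, Winkelmann and Yamanoi \cite{NWY}; see \cite{CN} for related unicity theorems. We prove the version we need by a Wronskian argument, in the spirit of Corvaja and Zannier \cite{CZ}. Value distribution theory was applied to the omitted values of slice-regular functions in \cite{BW1,RZ}.

Section 5 contains the proof of the Main Theorem, followed by examples.

\section{The $*$-logarithm on an arbitrary circular domain}

A \emph{$*$-logarithm} of $f$ is a function $g\in\So(\Omega)$ with $\exp_*(g)=f$. If $f$ is slice-preserving, then \eqref{munu} shows that it has one exactly when $f=\pm e^{\varphi}$ with $\varphi\in\So_\R(\Omega)$; note that $-e^\varphi=\exp_*(\varphi+\pi i)$. So we may assume $f_v\not\equiv0$. As in \cite{GPV}, we begin by removing the scalar factors of the vector part.

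\begin{lem}\label{primitive}
Let $F$ be a stem function with $F_v\not\equiv0$. Then $F_v=\rho W$, where $\rho$ is a scalar stem function and $W$ is a pure stem function with $W(z)\ne0$ for all $z\in D$.
\end{lem}

\begin{proof}
The common zeroes of the three components of $F_v$, each with the least of its three multiplicities, form a divisor invariant under conjugation. Its non-real part is the divisor of $\rho_1\rho_1^\sharp$, where $\rho_1$ is a Weierstrass product for the points in the upper half-plane. Its real points accumulate only at real points of $\partial D$ or at infinity. So a Weierstrass product $\rho_2$ for them can be formed with real auxiliary points, and then $\rho_2^\sharp=\rho_2$. Take $\rho=\rho_1\rho_1^\sharp\rho_2$.
\end{proof}

\begin{definiz}\label{spectral}
Let $f$ be never-vanishing, with stem function $F=F_0+\rho W$ as above. Its \emph{spectral curve} and its \emph{eigenvalue} are
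$$
\Sigma=\{(z,y)\in D\times\C : y^2+W^s(z)=0\},\qquad \lambda(z,y)=F_0(z)+\rho(z)y .
$$
We denote by $\tau$ the involution $(z,y)\mapsto(\bar z,\bar y)$ of $\Sigma$.
\end{definiz}

The numbers $y$ over $z$ are the eigenvalues of the matrix $W(z)$. We have $\lambda\circ\tau=\bar\lambda$, and $\lambda$ has no zeroes because $\lambda(z,y)\lambda(z,-y)=F^s(z)$. Another choice of $\rho$ only rescales $y$. Away from the zeroes of $F_v^s$, a double covering of this kind is used in \cite{AM}. The points over those zeroes are essential in what follows.

\begin{teo}\label{log}
Let $f\in\So(\Omega)$ be never-vanishing, with $f_v\not\equiv0$. The $*$-logarithms of $f$ correspond bijectively to the continuous functions $L:\Sigma\to\C$ such that $e^L=\lambda$ and $L\circ\tau=\bar L$.
\end{teo}

\begin{proof}
We first disregard the symmetry conditions. Let $G:D\to\HH_\C$ be holomorphic with $e^G=F$. Then $G$ commutes with $F$, so $G_v\wedge W\equiv0$. Since $W$ has no zeroes, $G=G_0+\kappa W$ with $\kappa$ holomorphic. Put $L=G_0+\kappa y$. Applying $e^G=F$ to an eigenvector of $W(z)$ gives $e^L=\lambda$.

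The function $L$ determines $G$. Indeed, $2G_0(z)=L(z,y)+L(z,-y)$. If $W^s\not\equiv0$, then $\kappa$ is determined on a dense set by $2\kappa y=L(z,y)-L(z,-y)$. If $W^s\equiv0$, then $\kappa=\rho e^{-G_0}$ by \eqref{munu}.

Conversely, let $L$ be a continuous logarithm of $\lambda$. Near each point of $\Sigma$ in $D\times\C$ there is a unique holomorphic branch $\Lambda(z,t)$ of $\log(F_0(z)+\rho(z)t)$ which agrees with $L$ at that point. By continuity it agrees with $L$ at nearby points of $\Sigma$. Define
$$
G(z)=\frac1{2\pi\imath}\oint\Lambda(z,t)\,(t-W(z))^{-1}\,dt,
$$
the integral being taken over small circles around the distinct eigenvalues of $W(z)$. The contour can be chosen locally independent of $z$, so $G$ is holomorphic. By the holomorphic functional calculus, $e^G=F$, and $G(z)$ acts as $L(z,y)$ on the eigenvectors of $W(z)$ with eigenvalue $y$. Thus $G$ corresponds to $L$.

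Finally, if $G$ corresponds to $L$, then $G^\sharp$ corresponds to $\overline{L\circ\tau}$. So $G$ is a stem function if and only if $L\circ\tau=\bar L$.
\end{proof}

The condition can be checked with winding numbers.

\begin{cor}\label{winding}
A function $f$ as above has a $*$-logarithm if and only if the following two conditions hold.
\begin{enumerate}[(a)]
\item The function $\lambda$ has winding number zero along every closed path in $\Sigma$.
\item If $\Sigma$ is connected, then $\lambda(x_0)e^{\imath\vartheta/2}>0$, where $x_0$ is a point of $\Sigma$ and $\vartheta$ is the increment of $\arg\lambda$ along a path from $x_0$ to $\tau(x_0)$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (a) says that $\lambda$ has a continuous logarithm $L$. We must decide when $L$ can be made symmetric.

If $\Omega$ has no real points, define $L$ over $D^+$ and extend it by symmetry. Suppose that $\Omega$ has real points and $\Sigma$ is disconnected. The projection $\Sigma\to D$ is open and closed, so $\Sigma$ consists of two sheets. Since $W^s>0$ on $D\cap\R$, the map $\tau$ exchanges the two points over a real $z$. Hence it exchanges the sheets, and we can again extend by symmetry.

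If $\Sigma$ is connected, then $\overline{L\circ\tau}-L$ is a constant $2\pi\imath n$. Adding $2\pi\imath m$ to $L$ replaces $n$ by $n-2m$, so a symmetric logarithm exists exactly when $n$ is even. Since $L(\tau(x_0))=L(x_0)+\imath\vartheta$, we have $\im L(x_0)+\vartheta/2=-\pi n$. Thus $n$ is even if and only if (b) holds.
\end{proof}

\section{Products of two $*$-exponentials}

In the next two statements $\Omega$ has real points.

\begin{lem}\label{squares}
Let $u$ be a scalar stem function which is positive on $D\cap\R$. Then $u=s^2+t^2$, where $s,t$ are scalar stem functions without common zeroes.
\end{lem}

\begin{proof}
Let $N=\{z\in D:\operatorname{Re}u(z)>0\}$, a symmetric open set containing $D\cap\R$. On $N$ the principal logarithm $\ell$ of $u$ satisfies $\ell^\sharp=\ell$. Put $D_\pm=N\cup\{z\in D:\pm\im z>0\}$. Solving the additive Cousin problem, write $\ell=\ell_++\ell_-$ on $N=D_+\cap D_-$, with $\ell_\pm$ holomorphic on $D_\pm$. Replacing $\ell_\pm$ by $(\ell_\pm+\ell_\mp^\sharp)/2$, we may assume $\ell_-=\ell_+^\sharp$.

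The functions $ue^{-\ell_+}$ on $D_+$ and $e^{\ell_-}$ on $D_-$ glue to a holomorphic function $\eta$ with $\eta\eta^\sharp=u$. All its zeroes lie in the open upper half-plane, so $\eta$ and $\eta^\sharp$ have no common zero. Take $s=(\eta+\eta^\sharp)/2$ and $t=(\eta-\eta^\sharp)/(2\imath)$.
\end{proof}

The following result is close to the similarity theorems of Guralnick \cite{Gu} and of Bisi and Winkelmann \cite{BW2}. We need the conjugating map to be a stem function, so we give a proof.

\begin{prop}\label{conj}
Let $W,W'$ be pure stem functions without zeroes on $D$, with $W^s=(W')^s$. Then there is a stem function $X$, invertible at every point, such that $WX=XW'$.
\end{prop}

\begin{proof}
Since $W^2=(W')^2$ is scalar, $Z=Wq+qW'$ satisfies $WZ=ZW'$ for every $q\in\HH$. We can choose $q$ with $Z\not\equiv0$: otherwise $q=1$ would give $W'=-W$, and $W$ would be central. As $\Omega$ has real points, $Z^s\not\equiv0$.

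Let $\Sigma$ be the curve $y^2+W^s(z)=0$. It is a reduced Stein space of dimension one. Hence $H^2(\Sigma,\Z)=0$ \cite{Ha}, and every Cartier divisor on $\Sigma$ is principal. Holomorphic or meromorphic functions on $\Sigma$, over an open subset of $D$, have the form $\xi=\xi_0(z)+\xi_1(z)y$ with holomorphic or meromorphic coefficients. We write $\xi(W')=\xi_0+\xi_1W'$.

At each point of $D$ the matrices $W$ and $W'$ are non-scalar, so they have cyclic vectors. Locally, both are therefore holomorphically similar to the companion matrix of $t^2+W^s$. This gives local invertible holomorphic solutions $X_{\rm loc}$ of $WX_{\rm loc}=X_{\rm loc}W'$. It also shows that the holomorphic matrices commuting with $W'$ are the $\xi(W')$ with $\xi$ holomorphic. Consequently
$$Z=X_{\rm loc}\,\xi_{\rm loc}(W'),$$
and changing $X_{\rm loc}$ multiplies $\xi_{\rm loc}$ by a unit. Since $Z^s\not\equiv0$, the functions $\xi_{\rm loc}$ define a Cartier divisor on $\Sigma$. This divisor is invariant under $\tau$, because $Z^\sharp=Z$.

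Now $\tau$ has no fixed points, since $W^s>0$ on $D\cap\R$. So the divisor has the form $\Delta+\tau(\Delta)$. Let $\zeta$ be a meromorphic function with divisor $\Delta$, and put $\xi=\zeta\cdot\overline{\zeta\circ\tau}$. Then $X=Z\,\xi(W')^{-1}$ satisfies $X^\sharp=X$ and $WX=XW'$. Locally $X=X_{\rm loc}\cdot(\xi_{\rm loc}/\xi)(W')$, which is holomorphic and invertible.
\end{proof}

\begin{teo}\label{two}
Let $\Omega$ be any circular domain and $f\in\So(\Omega)$. The following are equivalent:
\begin{enumerate}[(a)]
\item $f$ is a finite $*$-product of $*$-exponentials;
\item $f^s=e^{2\varphi}$ for some $\varphi\in\So_\R(\Omega)$;
\item $f$ is the $*$-product of two $*$-exponentials.
\end{enumerate}
If they hold and $\Omega$ has real points, then there are imaginary units $U,V$ with
$$f=e^\varphi\,U*V=\exp_*\Bigl(\varphi+\frac\pi2U\Bigr)*\exp_*\Bigl(\frac\pi2V\Bigr).$$
\end{teo}

\begin{proof}
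Clearly (c) implies (a), and (a) implies (b) by \eqref{munu}. Assume (b). Dividing by $e^\varphi$, we may suppose $f^s\equiv1$.

If $\Omega$ has no real points, restriction to $D^+$ identifies $\So(\Omega)$ with the algebra of holomorphic maps $D^+\to M_2(\C)$. Then (c) is \cite[Theorem 1]{KS}, which states that every holomorphic map from an open Riemann surface to $\mathrm{SL}_2(\C)$ is a product of two exponentials of holomorphic matrices.

Let $\Omega$ have real points. We look for an imaginary unit $U$ anticommuting with $f_v$. If $f_v\equiv0$, take $U=i$. Otherwise write $F_v=\rho W$ as in Lemma~\ref{primitive} and $W^s=s^2+t^2$ as in Lemma~\ref{squares}. Proposition~\ref{conj} gives $W=X(sj+tk)X^{-1}$, and we let $U$ be induced by $XiX^{-1}$.

By \eqref{pure}, the function $V=-U*f$ has $V_0\equiv0$, and $V^s=U^sf^s\equiv1$. So $V$ is an imaginary unit and $f=U*V$. By \eqref{munu}, $U=\exp_*(\pi U/2)$ and $V=\exp_*(\pi V/2)$.
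\end{proof}

\begin{cor}\label{twocor}
If the components of $D$ are simply connected, and in particular if $\Omega=\HH$, then every never-vanishing $f\in\So(\Omega)$ is a product of two $*$-exponentials.
\end{cor}

\begin{proof}
The function $f^s$ has no zeroes and is positive at real points, so (b) holds.
\end{proof}

\section{A rigidity property of cosines}

In this section $a,b,c$ are entire functions of a complex variable, not all constant. Let $p:Y\to\C$ be a connected ramified covering, of degree $d\le8$, on which they have holomorphic square roots $\alpha,\beta,\gamma$. We take it unramified outside the zeroes of those among $a,b,c$ that do not vanish identically. Derivatives on $Y$ are taken with respect to $z=p(x)$.

We use Nevanlinna theory on $Y$, with all counting and proximity functions divided by $d$. For functions of $z$ alone, the characteristic $T(r,\cdot)$ is then the usual one \cite{Hay}. We write $N(r,E)$ for the counting function of a discrete set $E\subset Y$, without multiplicities, and $N_{\rm ram}(r)$ for that of the ramification divisor of $p$. The first main theorem holds on $Y$ in its usual form. The second main theorem \cite{Se,No} states that, for a non-constant meromorphic function $u$ on $Y$ and distinct $w_1,w_2,w_3\in\C\cup\{\infty\}$,
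\begin{equation}\label{smt}
T(r,u)\le\sum_{l=1}^3N\bigl(r,u^{-1}(w_l)\bigr)+N_{\rm ram}(r)+O\bigl(\log r+\log^+T(r,u)\bigr)
\end{equation}
for $r$ outside a set of finite measure.

For $\varphi$ holomorphic on $Y$ put
$$
\|\varphi\|_r=\frac1{2\pi d}\int_0^{2\pi}\sum_{p(x)=re^{\imath\theta}}|\im\varphi(x)|\,d\theta,\qquad
H(r)=\max\{\|\alpha\|_r,\|\beta\|_r,\|\gamma\|_r\}.
$$
Each $\|\cdot\|_r$ is a seminorm over $\R$ and vanishes on real constants. The sum of $\im\varphi$ over the fibres of $p$ is harmonic on $\C$, so its circular means are constant. Therefore
\begin{equation}\label{char}
T(r,e^{\imath\varphi})=\tfrac12\|\varphi\|_r+O(1).
\end{equation}

\begin{definiz}
A function of $r$ is \emph{negligible} if, for every $\epsilon>0$, it is at most $\epsilon H(r)$ outside a set of finite measure. A meromorphic function $u$ on $Y$ is \emph{small} if $T(r,u)$ is negligible. A discrete set $E\subset Y$ is \emph{thin} if $N(r,E)$ is negligible.
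\end{definiz}

\begin{lem}\label{small}
The functions $\log r$ and $N_{\rm ram}(r)$ are negligible. The small functions form a field, which contains $\alpha,\beta,\gamma$ and all their derivatives.
\end{lem}

\begin{proof}
Suppose that $a$ is non-constant. Where $a=n^2\pi^2$ we have $\mu(a)^2=\cos^2\alpha=1$. Apply the classical second main theorem to $a$ and the values $\infty,\pi^2,\dots,m^2\pi^2$. Together with \eqref{char}, it gives
$$
(m-1-o(1))\,T(r,a)\le T(r,\cos^2\alpha)+O(1)\le2\|\alpha\|_r+O(1)
$$
outside a set of finite measure. Since $m$ is arbitrary, $a$ is small. The same argument applies to $b$ and $c$ if they are non-constant. At least one of the three is non-constant, and its characteristic is at least a multiple of $\log r$. So $\log r$ is negligible and constants are small.

By the first main theorem, the small functions form a field and $N_{\rm ram}$ is negligible. The derivatives of $a$ are small by the lemma on the logarithmic derivative. If $a\not\equiv0$, then $\alpha^2=a$ and $\alpha'=a'/(2\alpha)$ show that $\alpha$ and its derivatives are small. The same holds for $\beta$ and $\gamma$.
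\end{proof}

\begin{lem}\label{gcd}
Let $u=e^{\imath\varphi}$ and $v=e^{\imath\psi}$, where $\varphi,\psi$ are real linear combinations of $\alpha,\beta,\gamma$. Then either $u^mv^n\equiv1$ for some $(m,n)\in\Z^2\setminus\{(0,0)\}$, or the set $E=\{u=v=1\}$ is thin.
\end{lem}

\begin{proof}
Assume that there is no such relation. Fix an integer $\ell\ge2$, put $M=\ell^2-1$, and let $w_0=1,w_1,\dots,w_M$ be the monomials $u^mv^n$ with $0\le m,n<\ell$. Every quotient $w_l^{(e)}/w_l$ is a polynomial in the derivatives of $\alpha,\beta,\gamma$, hence small.

Suppose first that the $w_l$ are linearly dependent over $\C$. Take a relation $\sum_{l\in I}c_lw_l=0$ with $I$ minimal, and fix $l_0\in I$. Differentiating it gives
$$
\sum_{l\in I\setminus\{l_0\}}\frac{w_l^{(e)}}{w_l}\cdot\frac{c_lw_l}{w_{l_0}}=-c_{l_0}\frac{w_{l_0}^{(e)}}{w_{l_0}},\qquad 0\le e\le|I|-2 .
$$
By minimality, the Wronskian of the $w_l$ with $l\in I\setminus\{l_0\}$ is not identically zero. By Cramer's rule each $w_l/w_{l_0}$ is small. For $l\neq l_0$ this quotient equals $1$ on $E$ but not identically, so $E$ is thin.

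Otherwise, the Wronskian $\mathcal W$ of $w_1-1,\dots,w_M-1$ is not identically zero. Let $x\in E$ be an unramified point. Near $x$ all these $M$ functions are divisible by $z-p(x)$, so $\mathcal W$ vanishes at $x$ to order at least $M$. On the other hand, expansion along the first row gives
$$
\frac{\mathcal W}{w_1\cdots w_M}=\sum_{l=1}^Ms_l\Bigl(1-\frac1{w_l}\Bigr)
$$
with small functions $s_l$. The characteristic of the right-hand side is at most $\ell\,(T(r,1/u)+T(r,1/v))$ plus a negligible term. By \eqref{char} and the first main theorem,
$$
M\,N(r,E)\le C\ell H(r)+\text{a negligible term},
$$
where $C$ does not depend on $\ell$.

If the first case occurs for some $\ell$, we are done. If not, the last estimate holds for every $\ell$, and $E$ is thin because $\ell/M\to0$.
\end{proof}

\begin{prop}\label{core}
Suppose that, for every integer $n\ne0$ and every $x\in Y$,
\begin{equation}\label{resonance}
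\alpha(x)=n\pi\quad\Longrightarrow\quad\cos\beta(x)=(-1)^n\cos\gamma(x),
\end{equation}
and that the same holds for all permutations of $\alpha,\beta,\gamma$. Then either one of the functions $\alpha\pm\beta\pm\gamma$ is a constant in $2\pi\Z$, or two of $\alpha,\beta,\gamma$ are constants in $\frac\pi2+\pi\Z$.
\end{prop}

\begin{proof}
After a permutation, $\|\alpha\|_r=H(r)$ on a set $\mathcal R$ of infinite measure. Since $\log r$ is negligible, $\alpha$ is non-constant.

\emph{Step 1. For all integers $n_0$ and $m\geq1$, the set $E_{n_0,m}=\{\alpha\in\pi(n_0+m\Z)\}$ is not thin.} This set is a fibre of $e^{2\imath\alpha/m}$, a function which omits $0$ and $\infty$. By \eqref{smt} and \eqref{char}, $N(r,E_{n_0,m})$ is at least $H(r)/m$ on $\mathcal R$, up to a negligible term.

\emph{Step 2. Two residue classes.} For each sign $\sigma=\pm$ put
$$u=e^{2\imath\alpha},\qquad v_\sigma=e^{\imath(\beta+\sigma\gamma-\alpha)}.$$
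By \eqref{resonance}, at every point where $\alpha\in\pi\Z\setminus\{0\}$ we have $u=1$, and either $v_+=1$ or $v_-=1$.

Call $\sigma$ \emph{dependent} if $u^mv_\sigma^n\equiv1$ for some $(m,n)\ne(0,0)$. Then $n\neq 0$, as $u$ is non-constant. So
\begin{equation}\label{linear}
\beta+\sigma\gamma=(\kappa_\sigma+1)\alpha+\delta_\sigma
\end{equation}
with constants $\kappa_\sigma\in\mathbb Q$ and $\delta_\sigma\in\R$. In this case put
$$P_\sigma=\{n\in\Z:\kappa_\sigma n\pi+\delta_\sigma\in2\pi\Z\}.$$
At a point where $\alpha=n\pi$, we have $v_\sigma=1$ exactly when $n\in P_\sigma$. The set $P_\sigma$ is either empty or a residue class modulo the least $m\ge1$ with $m\kappa_\sigma\in2\Z$. If $\sigma$ is not dependent, put $P_\sigma=\emptyset$.

We claim that $P_+\cup P_-=\Z$. If not, the complement contains a residue class $n_0+m\Z$. Every point of $E_{n_0,m}$ then lies in $\{\alpha=0\}$, or in $\{u=v_\sigma=1\}$ for some $\sigma$ which is not dependent. These sets are thin by Lemmas~\ref{small} and~\ref{gcd}. This contradicts Step 1.

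\emph{Step 3. Suppose $P_\sigma=\Z$ for some $\sigma$.} Then $\kappa_\sigma$ is an even integer and $\delta_\sigma\in2\pi\Z$. Taking seminorms in \eqref{linear} for $r\in\mathcal R$ gives $|\kappa_\sigma+1|\le2$. Hence $\kappa_\sigma+1=\pm1$, which is the first alternative of the statement.

\emph{Step 4. Suppose that neither $P_\sigma$ is $\Z$.} Two proper residue classes cover $\Z$ only if they are the even and the odd integers. Changing the sign of $\gamma$ if necessary, let $P_+$ be the even ones. Then $\kappa_+=2s-1$ and $\kappa_-=2t-1$ with $s,t\in\Z$, while $\delta_+\in2\pi\Z$ and $\delta_-\in\pi+2\pi\Z$. From \eqref{linear} we get
$$
\beta-(s+t)\alpha\in\tfrac\pi2+\pi\Z,\qquad \gamma-(s-t)\alpha\in\tfrac\pi2+\pi\Z,
$$
both expressions being constant. Taking seminorms on $\mathcal R$ gives $|s\pm t|\le1$.

If $s=t=0$, we have the second alternative. Otherwise $|s+t|=|s-t|=1$. Then $b$ is non-constant, and by Picard's theorem there is a point where $\beta\in\pi\Z\setminus\{0\}$. At this point $\alpha\in\frac\pi2+\pi\Z$ and $\gamma\in\pi\Z$. So $\cos\alpha=0$ and $\cos\gamma=\pm1$, which contradicts \eqref{resonance} with $\alpha$ and $\beta$ exchanged.
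\end{proof}

\section{The law of exponents for entire functions}

\begin{proof}[Proof of the Main Theorem]
Taking symmetrizations in \eqref{law} gives $e^{2(f_0+g_0)}=e^{2h_0}$. The exponents are real on $\R$, so $h_0=f_0+g_0$. Let $A,B,C$ be the stem functions of $f_v,g_v,-h_v$, and put $P=e^A$, $Q=e^B$, $R=e^C$. Then \eqref{law} becomes
\begin{equation}\label{sym}
PQR=1,
\end{equation}
an equation invariant under cyclic permutations. Let $a=A^s$, $b=B^s$, $c=C^s$, with square roots $\alpha,\beta,\gamma$ on a covering $Y$ as in Section 4. By \eqref{munu},
$$P_0=\cos\alpha,\qquad P_v=\nu(a)A,\qquad P_v^s=\sin^2\alpha,$$
and similarly for $Q$ and $R$.

Assume that (ii) fails, so that none of $P_v,Q_v,R_v$ vanishes identically. If $A$ and $B$ commute, then $R=Q^{-1}P^{-1}$ commutes with both. Hence so does $C$, and (i) holds.

From now on let $A\wedge B\not\equiv0$. Then the stem function $P_v\wedge Q_v$ is not identically zero, and neither is its symmetrization. Taking scalar parts in $PQ=R^{-1}$ gives
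\begin{equation}\label{cosines}
\langle P_v,Q_v\rangle=\cos\alpha\cos\beta-\cos\gamma .
\end{equation}
Therefore, by \eqref{pure},
\begin{equation}\label{gram}
(P_v\wedge Q_v)^s=-\bigl(\cos\gamma-\cos(\alpha+\beta)\bigr)\bigl(\cos\gamma-\cos(\alpha-\beta)\bigr).
\end{equation}
It follows that none of the functions $\alpha\pm\beta\pm\gamma$ is a constant in $2\pi\Z$.

\emph{Suppose that $a,b,c$ are not all constant.} At a point where $\alpha=n\pi\ne0$ we have $P=(-1)^n$, hence $Q=(-1)^nR^{-1}$. Taking scalar parts gives \eqref{resonance}. The other permutations follow from the cyclic symmetry of \eqref{sym}.

By Proposition~\ref{core}, after a cyclic permutation, $\beta$ and $\gamma$ are constants in $\frac\pi2+\pi\Z$. So $U=B/\beta$ and $V=C/\gamma$ are imaginary units, $Q=\pm U$ and $R=\pm V$. Then $P=\pm VU$, and $\nu(a)A=\pm V\wedge U$ is orthogonal to $U$ and $V$. Since $\nu(a)\not\equiv0$, the function $A$ anticommutes with $U$ and $V$. This is (iv).

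\emph{Suppose that $a,b,c$ are constant.} They are positive, because $A,B,C$ are real on $\R$ and not identically zero. Moreover $\sin\alpha\sin\beta\sin\gamma\ne0$, as (ii) fails. Put $U=A/\alpha$ and $V=B/\beta$. By \eqref{cosines}, $t=\langle U,V\rangle$ is a real constant, and $|t|<1$ because $U\wedge V\not\equiv0$. With $V'=(V-tU)/\sqrt{1-t^2}$, the frame $(U,V',UV')$ defines a holomorphic map $\C\to\mathrm{SO}_3(\C)$ which is real on $\R$.

Conjugation on pure elements gives a double covering $\{X^s=1\}\to\mathrm{SO}_3(\C)$, under which the preimage of $\mathrm{SO}_3(\R)$ is the group of unit quaternions. As $\C$ is simply connected, the frame lifts to a holomorphic map $X$ with $U=XiX^{-1}$ and $V'=XjX^{-1}$. It takes values in $\HH$ on $\R$, so it is a stem function. Now $X^{-1}AX$ and $X^{-1}BX$ are constant. Hence so is $X^{-1}RX$, and so is its vector part $\nu(c)X^{-1}CX$. This is (iii).
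\end{proof}

\begin{remark}\label{list}
The solutions of \eqref{sym} in the four cases are as follows. We use repeatedly that, by \eqref{munu}, a pure entire stem function with exponential $\pm1$ has the form $n\pi U$, where $U$ is an imaginary unit and $(-1)^n=\pm1$.
\begin{enumerate}[(i)]
\item Take commuting $A,B$ and put $C=-A-B+2n\pi U$. If $n\neq0$, the imaginary unit $U$ must commute with $A$ and $B$.
\item After a cyclic permutation, $A=n\pi U$ with $U$ an arbitrary imaginary unit, and $e^B=(-1)^ne^{-C}$. If $e^B=\pm1$, then $B$ and $C$ are integer multiples of $\pi$ times arbitrary imaginary units, and the three integers have even sum. Otherwise $B$ and $C$ commute, and $B+C=m\pi V$ for an imaginary unit $V$ and an integer $m\equiv n\pmod2$.
\item Take a solution of \eqref{sym} in pure quaternions and conjugate it by any never-vanishing entire function.
\item After a cyclic permutation, take an imaginary unit $U$, a pure $A$ anticommuting with $U$, and integers $m,n$. Then $e^AU$ is an imaginary unit, and
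$$B=\bigl(n+\tfrac12\bigr)\pi U,\qquad C=(-1)^{m+n+1}\bigl(m+\tfrac12\bigr)\pi\,e^AU .$$
By Proposition~\ref{conj} we may assume, up to conjugation, that $U=i$. Then $A=sj+tk$ with arbitrary scalar stem functions $s,t$.
\end{enumerate}
Conversely, all these triples solve \eqref{sym}.
\end{remark}

\begin{cor}\label{noBCH}
Let $f,g\in\So(\HH)$, with $f_v^s$ and $g_v^s$ non-constant. Then $\exp_*(f)*\exp_*(g)$ has a $*$-logarithm if and only if $f*g=g*f$.
\end{cor}

\begin{proof}
If $f$ and $g$ commute, then $f+g$ is a $*$-logarithm. Conversely, let \eqref{law} hold. Cases (iii) and (iv) force $f_v^s$ or $g_v^s$ to be constant. In case (ii) the slice-preserving function can only be $\exp_*(h)$. Then $\nu(f_v^s)f_v=\pm\nu(g_v^s)g_v$ with non-zero scalar factors, so $f$ and $g$ commute. They also commute in case (i).
\end{proof}

\begin{remark}
Proposition~\ref{core} and formula \eqref{gram} do not use the symmetry of stem functions, so they apply to matrices. Let $A,B,C:\C\to\mathfrak{sl}_2(\C)$ be holomorphic with $e^Ae^B=e^C$. Then the three determinants are all constant, or two of them are constants of the form $(n+\frac12)^2\pi^2$, or $\det(e^Ae^B-e^Be^A)\equiv0$. The last condition means that $e^{A(z)}$ and $e^{B(z)}$ have a common eigenvector for every $z$.
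\end{remark}

We end with three examples. The first shows that the hypothesis of Corollary~\ref{noBCH} is needed for both functions.

\begin{example}
Let $f(q)=j+qk$ and $g(q)=\pi i/2$. These functions do not commute, and $f_v^s=1+q^2$ is non-constant. However $V=\exp_*(f)*i$ is an imaginary unit, so $\exp_*(f)*\exp_*(g)=\exp_*(\pi V/2)$.
\end{example}

The second shows that one factor is not enough in Corollary~\ref{twocor}, and that the obstruction to a $*$-logarithm is global.

\begin{example}
Consider the entire function
$$
f=\exp_*((q+\pi)i)*\exp_*(qj)=-\cos^2q-\sin q\,\bigl(\cos q\,(i+j)+\sin q\,k\bigr).
$$
By Corollary~\ref{noBCH} it has no $*$-logarithm. Here $f^s\equiv1$, and in Lemma~\ref{primitive} we can take $W=\cos z\,(i+j)+\sin z\,k$, so that $W^s=1+\cos^2z$. At every zero of $W^s$ we have $F_0=1$. Thus $f=1$ at all the non-real isolated zeroes of $f_v$. This is the necessary condition for a $*$-logarithm found in \cite{AdF2}, which is therefore not sufficient, even on $\HH$.
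\end{example}

The third shows that the Main Theorem, like Picard's theorem, fails on bounded domains.

\begin{example}
Let $\Omega$ be bounded, and let $f(q)=\epsilon qi$ and $g(q)=\epsilon qj$. For small $\epsilon>0$ the stem function of $\exp_*(f)*\exp_*(g)$ is uniformly close to $1$ on $D$. So the logarithmic series gives a solution $h\in\So(\Omega)$ of \eqref{law}. Yet $f$ and $g$ do not commute, and $f_v^s=g_v^s=\epsilon^2q^2$ is non-constant.
\end{example}

\end{document}
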